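\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cd}{cd}
\newcommand{\ho}{\widetilde H}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
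\newcommand{\cI}[1]{\ensuremath{(\mathrm{I}_{#1})}}
\newcommand{\cII}[1]{\ensuremath{(\mathrm{II}_{#1})}}
\newcommand{\cIII}[1]{\ensuremath{(\mathrm{III}_{#1})}}

\begin{document}
\title{Higher Nerves of Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Doolittle, Duna, Goeckner, Holmes and Lyle computed the depth of a Stanley--Reisner ring from its higher nerve complexes. We find the optimal form of this relation for local rings. For every $t$, we characterize the sequences of complexes that are the higher nerves of a Noetherian local ring of depth at least $t$. We do the same for complete local rings, mixed characteristic included, and for standard graded rings, when the residue field is separably closed or of characteristic zero. As an application, every connected complex with vanishing first homology is the nerve of a Cohen--Macaulay ring of any prescribed dimension $d\ge2$. This answers a question of Katzman, Lyubeznik and Zhang in the negative.
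\end{abstract}

\maketitle

\section{Introduction}

Since Hartshorne's connectedness theorem \cite{Ha62}, it has been known that the depth of a ring restricts the way its irreducible components can meet. The following complexes, introduced by Dao, Doolittle, Duna, Goeckner, Holmes and Lyle \cite{DD19}, record the dimensions of all intersections of components.

\begin{defn}
Let $R$ be a Noetherian local ring with minimal primes $\p_1,\dots,\p_r$. For $\varnothing\ne F\subseteq[r]$ put $\p_F=\sum_{a\in F}\p_a$. The \emph{higher nerves} of $R$ are the simplicial complexes
\[N_j(R):=\{\varnothing\}\cup\{F\subseteq[r] \colon F\neq\varnothing,\ \dim R/\p_F\ge j\},\qquad j\ge0.\]
For a graded ring we use its localization at the irrelevant ideal.
\end{defn}

The complex $N_1(R)$ is the nerve, or Lyubeznik complex, of $R$. The central statement of the main theorem of \cite{DD19} is that a Stanley--Reisner ring $R=k[\Delta]$ satisfies
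\begin{equation}\label{formula}
\depth R=\inf\{i+j\colon \ho_i(N_j(R);k)\ne0\}.
\end{equation}
Holmes and Lyle \cite{HL18} later obtained a near-characterization of Serre's conditions for $k[\Delta]$ in the same terms. The problem of extending the theory to local rings is raised in \cite[Remark 1.5]{DD19}.

No such formula can hold for all local rings, because all domains of a given dimension have the same higher nerves. One should ask instead for the largest depth that is compatible with given higher nerves. We answer this question.

\begin{defn}\label{conditions}
A \emph{nerve sequence} on $[r]$ is a chain $K_\bullet$ of simplicial complexes $2^{[r]}=K_0\supseteq K_1\supseteq\cdots$, with $K_j=\{\varnothing\}$ for large $j$, such that both ends of every edge of $K_j$ are vertices of $K_{j+1}$. Put $K_{-1}=K_0$. Given a field $k$ and $t\ge1$, consider the following conditions.
\begin{itemize}
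\item[\cI t] Every element of $[r]$ is a vertex of $K_t$.
\item[\cII t] If $0\le j\le t-2$ and $F$ is a facet of $K_j$, then the induced subcomplex $K_{t-1}|_F$ is connected.
\item[\cIII t] The map $\bigoplus_{F\in K_{t-2}}H_1(K_{t-1}|_F;k)\to H_1(K_{t-1};k)$ is surjective.
\end{itemize}
\end{defn}

The higher nerves of a local ring always form a nerve sequence, since $\dim R/(\p_a+\p_b)<\dim R/\p_a$ for $a\ne b$.

\begin{theorem}[Main Theorem]\label{main}
Let $k$ be an infinite field, let $K_\bullet$ be a nerve sequence, and let $t\ge1$.
\begin{enumerate}
\item There is a Noetherian local ring $R$ with residue field $k$, $N_\bullet(R)=K_\bullet$ and $\depth R\ge t$ if and only if \cI t and \cII t hold (see Proposition \ref{nec12} and Theorem \ref{suff}).
\item Suppose that $k$ is separably closed or of characteristic zero. There is a complete such ring if and only if \cI t, \cII t and \cIII t hold. The same conditions characterize the higher nerves of standard graded $k$-algebras of depth at least $t$ (see Theorems \ref{nec3} and \ref{suff}).
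\item Formula \eqref{formula} holds for every reduced local ring containing a field such that the $\p_a$ generate a distributive lattice of ideals and each $R/\p_F$ is a Cohen--Macaulay domain (see Theorem \ref{exact}).
\end{enumerate}
\end{theorem}

Thus, for $k$ as in (2) and $K_1\ne\{\varnothing\}$, the counterpart of \eqref{formula} for complete local rings with residue field $k$ is
\[\max\{\depth R\colon N_\bullet(R)=K_\bullet\}=\max\{t\colon \cI t,\ \cII t\text{ and }\cIII t\text{ hold}\}.\]
These rings are not assumed to be reduced or equidimensional, or to contain a field. In particular they satisfy $\ho_i(N_j(R);k)=0$ whenever $i\le1$ and $i+j<\depth R$, and this is false for every $i\geq2$ (Corollaries \ref{low} and \ref{every}). The optimal bound depends on more than the homology groups of the higher nerves, as the next example shows.

\begin{example}
Let $K_2$ be the $4$-cycle with edges $12,23,34,14$, let $K_3$ consist of its four vertices, and let $K_4=\{\varnothing\}$. Take for $K_1$ either the full simplex or the complex with facets $123$ and $134$. Both choices give the following table of Betti numbers, so the right side of \eqref{formula} is $3$ for both.
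\[\begin{array}{|c|c|c|c|}\hline
 &\ho_0&\ho_1&\ho_2\\ \hline
K_1&0&0&0\\
K_2&0&1&0\\
K_3&3&0&0\\ \hline
\end{array}\]
The first sequence comes from $k[[x_0,\dots,x_4]]/(x_1x_3,x_2x_4)$, which has depth $3$. The second satisfies \cI3 and \cII3. It fails \cIII3, because $K_2|_{123}$ and $K_2|_{134}$ are paths. So it occurs for a local ring of depth $3$, while a complete ring as in (2) with these higher nerves has depth at most $2$.
\end{example}

Beyond Hartshorne's theorem, which gives the necessity in (1), earlier work on general rings concerns $N_1$ and depth three. Katzman, Lyubeznik and Zhang \cite{KLZ16} proved that $\depth R\ge3$ implies $\ho_1(N_1(R);k)=0$ when $k$ is separably closed and $R$ is either standard graded or complete of characteristic $p$. Dao and Takagi \cite[Proposition 3.6]{DT16} extended this to completions of local rings essentially of finite type over a field. These proofs go through bounds on cohomological dimension. Ma \cite{Ma26} recently established the relevant bound in unramified mixed characteristic, but there the method of \cite{KLZ16} sees only the rank of $H_1(N_1(R);\mathbb Z)$ and not its $p$-torsion \cite[Remark 2.4]{KLZ16}. In the converse direction, Benedetti, Di Marca and Varbaro \cite[Theorem 2.4]{BDV18} realized each complex with $\ho_0=\ho_1=0$ as the nerve of a graded $\mathbb C$-algebra of depth at least $3$.

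Katzman, Lyubeznik and Zhang asked whether higher depth forces the vanishing of higher homology of $N_1(R)$; the question is recorded as open in \cite[Section 2]{BDV18} and \cite[Section 2]{Va18}. They also asked whether their theorem holds for complete rings of characteristic zero, and whether completeness and separable closedness are needed. We answer these questions in Section \ref{applications}.

\begin{remark}
Part (3) contains the depth formula of \cite{DD19}. It is a short deduction from a spectral sequence of the kind used in \cite{BBR07,ABZ20}, and the main new content of this paper is in parts (1) and (2). We do not characterize the higher nerves of \emph{complete} rings whose residue field has characteristic $p$ and is not separably closed. Example \ref{twist} shows that the answer is different in that case.
\end{remark}

Sections \ref{notation} and \ref{prep} contain notation and background, and Section \ref{lemmata} contains the technical lemmata. The necessity of our conditions is proved in Section \ref{necessity} and their sufficiency in Section \ref{sufficiency}. Part (3) is proved in Section \ref{equality}, and the applications are in Section \ref{applications}.

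\section{Notation and Definitions}\label{notation}

All rings are commutative and Noetherian. For a local ring $(R,\m,k)$ we write $\Lambda$ for the prime field of $k$. Homology of simplicial complexes has coefficients in $k$ unless indicated otherwise, and $\ho_{-1}(\{\varnothing\})=k$. Sheaf cohomology is taken in the Zariski topology. We use freely that the first \v{C}ech cohomology of any open cover injects into $H^1$, and that every class in $H^1$ comes from some cover.

We set $X=\Spec R$, $X_a=V(\p_a)$ and $X_F=V(\p_F)$. For $x\in X$ let
\[F(x):=\{a\in[r]\colon x\in X_a\}.\]
For a nerve sequence $K_\bullet$ and $\varnothing\neq F\subseteq[r]$ let $\delta(F):=\max\{j\colon F\in K_j\}$, and abbreviate $\delta(\{a\})$ to $\delta(a)$. Thus $\delta(\{a,b\})<\delta(a)$ for $a\ne b$. If $K_\bullet=N_\bullet(R)$, then $\delta(F)=\dim X_F$.

\begin{defn}
Fix $K_\bullet$ and $t\geq 1$, and assume \cI t. We write $G$ for the $1$-skeleton of $K_{t-1}$, a graph on $[r]$. A cycle of $G$ (without repeated vertices) is \emph{small} if its vertex set is a face of $K_{t-2}$.
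\end{defn}

Condition \cII t says that $G|_F$ is connected for the facets $F$ in question. Taking $j=0$ shows that it makes $G$ connected when $t\ge2$; for $t=1$ the graph $G$ is complete. Condition \cIII t is automatic for $t\le2$.

\section{Preparatory Results}\label{prep}

We need three classical theorems.

\begin{theorem}[Ischebeck; see {\cite[Theorem 17.1]{Mat86}}]\label{ischebeck}
If $I$ is a proper ideal of a local ring $R$, then $\grade I\ge\depth R-\dim R/I$. In particular $\dim R/\p_a\ge\depth R$ for all $a$.
\end{theorem}

\begin{theorem}[Hartshorne \cite{Ha62}]\label{hartshorne}
If $I$ is an ideal of grade at least $2$ in a local ring $R$, then $\Spec R\setminus V(I)$ is connected.
\end{theorem}

\begin{theorem}[Grothendieck {\cite[XIII, Th\'eor\`eme 2.1]{SGA2}}; see {\cite[Chapter 19]{BS13}}]\label{grothendieck}
Let $D$ be a complete local domain and let $z_1,\dots,z_s$ be nonunits, with $s\le\dim D-2$. Then the punctured spectrum of $D/(z_1,\dots,z_s)$ is nonempty and connected.
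\end{theorem}

The next lemma restates \cIII t in terms of the graph $G$.

\begin{lem}\label{reform}
Assume \cI t. The following are equivalent.
\begin{enumerate}
\item Condition \cIII t holds.
\item The small cycles span $H_1(G;k)$.
\item A $\Lambda$-valued $1$-cochain on $G$ that is a coboundary on $G|_F$ for every $F\in K_{t-2}$ is a coboundary on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $H_1(K_{t-1})$ is the quotient of $H_1(G)$ by the boundaries of the triangles of $K_{t-1}$, and these are small cycles. For $F\in K_{t-2}$, the space $H_1(K_{t-1}|_F)$ is spanned by the cycles of $G|_F$. This proves that (1) and (2) are equivalent. Statement (2) is unchanged if $k$ is replaced by $\Lambda$. It is then dual to (3), since a cochain on a graph is a coboundary exactly when it vanishes on all cycles.
\end{proof}

Finally we record how to pass between graded and complete rings; compare \cite[Remarks 2.1 and 2.2]{Va18}.

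\begin{lem}\label{graded}
Let $R$ be a finitely generated $\mathbb N$-graded algebra with $R_0=k$. Some Veronese subring of $R$ is standard graded, has the same higher nerves as $R$, and has depth at least $\depth R$. If $R$ is standard graded, then its completion has the same higher nerves and the same depth as $R$.
\end{lem}

\begin{proof}
A suitable Veronese subring is standard graded. It has the same $\Proj$ as $R$, and its local cohomology modules are direct summands of those of $R$. For standard graded $R$, the completion of $R/\p_a$ is a domain, because its associated graded ring is $R/\p_a$. So the minimal primes of $\widehat R$ are the $\p_a\widehat R$. Completion preserves dimension and depth.
\end{proof}

\section{Lemmata}\label{lemmata}

The first two lemmata show that the punctured spectrum of a complete ring of depth three has no first cohomology with constant coefficients in $\Lambda$. In both we use that $\Gamma(U,\cO_U)=R$ and $H^1(U,\cO_U)=H^2_\m(R)=0$ for the punctured spectrum $U$ of such a ring. We also use that a finite algebra over a complete local ring is a product of local rings.

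\begin{lem}\label{charzero}
Let $(R,\m,k)$ be a complete local ring with $\depth R\ge3$ and $\operatorname{char}k=0$. Let $U=\Spec R\setminus\{\m\}$. Then $H^1(U,\QQ)=0$.
\end{lem}

\begin{proof}
Let $D$ be a finite $R$-algebra that is local, with residue field $k_D$. For $f\in D$ put
\[v(f):=\Tr_{k_D/k}(\bar f)/[k_D:k]\in k.\]
The function $v$ is additive and restricts to the identity on $\QQ$. It is compatible with all $R$-algebra maps between such rings, since these maps are local. For $x\in U$, let $D_x$ be the integral closure of $R/x$ in its fraction field $\kappa(x)$. As $R$ is complete, $D_x$ is finite over $R$ and local.

Let $g_{\alpha\beta}\colon O_\alpha\cap O_\beta\to\QQ$ be a \v{C}ech cocycle of locally constant functions on an open cover of $U$. Since $H^1(U,\cO_U)=0$, there are $f_\alpha\in\cO_U(O_\alpha)$ with $g_{\alpha\beta}=f_\alpha-f_\beta$.

Fix $\alpha$. Let $Y$ be an irreducible component of $U$ meeting $O_\alpha$, with its reduced structure and generic point $y$. Whenever $O_\beta$ meets $Y$, the elements $f_\alpha(y)$ and $f_\beta(y)$ of $\kappa(y)$ differ by a rational number. Hence $f_\alpha(y)$ belongs to $D:=\Gamma(Y,\cO_Y)$. The ring $D_y$ is a normal local domain of dimension at least $3$, so its height one primes lie over points of $Y$. Therefore $D\subseteq D_y$, and $D$ is finite over $R$ and local.

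For $x\in Y\cap O_\alpha$, the evaluation map $D\to\kappa(x)$ has image in $D_x$ and sends $f_\alpha(y)$ to $f_\alpha(x)$. So $h_\alpha(x):=v(f_\alpha(x))$ is defined and equals $v(f_\alpha(y))$. Thus $h_\alpha\colon O_\alpha\to k$ is constant on each irreducible component of $O_\alpha$, and so is locally constant. Moreover $h_\alpha-h_\beta=g_{\alpha\beta}$. Composing with a $\QQ$-linear retraction $k\to\QQ$ shows that $g$ is a coboundary.
\end{proof}

In mixed characteristic $\FF_p$ is not a subsheaf of $\cO_U$, and we use a Herbrand quotient instead. The idea of using an Euler characteristic was suggested by the argument for Koll\'ar's result that, in depth three, restriction to a hypersurface is injective on the torsion of the local Picard group; see \cite{Ko13} and \cite[Algebraic and Formal Geometry]{Stacks}.

\begin{lem}\label{charp}
Let $(R,\m,k)$ be a complete local ring with $\depth R\ge3$, where $k$ is separably closed of characteristic $p>0$. Let $U=\Spec R\setminus\{\m\}$. Then $H^1(U,\FF_p)=0$.
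\end{lem}

\begin{proof}
Let $C=\langle\theta\rangle$ be cyclic of order $p$. A class in $H^1(U,\FF_p)$ is a $C$-torsor $\pi\colon V\to U$ that is trivial Zariski locally. The sheaf $\cE=\pi_*\cO_V$ is locally isomorphic to $\cO_U[C]$ as a module with $C$-action. Put $S=\Gamma(U,\cE)$, so that $\widetilde S|_U=\cE$. Since $U$ is quasi-affine, the dual of $\cE$ is generated by finitely many global sections. Hence $\cE$ embeds in some $\cO_U^n$, and $S\subseteq R^n$ is a finite $R$-algebra.

Write $T=1+\theta+\dots+\theta^{p-1}$. For a finite $R[C]$-module $M$ consider the Tate groups
\[\widehat H^0(M)=M^C/TM,\qquad \widehat H^1(M)=\ker(T|_M)/(\theta-1)M.\]
They commute with localization. When both have finite length, put $h(M)=\ell(\widehat H^0(M))-\ell(\widehat H^1(M))$. As for the usual Herbrand quotient \cite[VIII, \S4]{Se79}, $h$ is additive on short exact sequences and vanishes on modules of finite length.

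It follows that $h(M)$ depends only on the sheaf $\widetilde M|_U$ with its $C$-action. Indeed, $M\to\Gamma(U,\widetilde M)$ has kernel of finite length. If two finite modules have the same sheaf on $U$, then their images in its module of sections both have finite colength in the sum of these images.

We claim that $h(S)=0$. Choose ideals $0=I_0\subset\dots\subset I_s=R$ with $I_i/I_{i-1}\cong R/\q_i$ and $\q_i$ prime. Since $\cE$ is locally free, the sheaf of $I_iS/I_{i-1}S$ on $U$ is the restriction of $\cE$ to $U\cap V(\q_i)$. This space is irreducible or empty, so constant sheaves on it are flasque and the torsor is trivial over it. Hence $I_iS/I_{i-1}S$ and $(R/\q_i)[C]$ have isomorphic sheaves on $U$. The Tate groups of $(R/\q_i)[C]$ vanish, so $h(I_iS/I_{i-1}S)=0$. The claim follows by additivity.

Next, the sequence of sheaves
\[0\longrightarrow\cO_U\longrightarrow\cE\xrightarrow{\ \theta-1\ }\ker(T|_\cE)\longrightarrow0\]
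is exact, as one checks locally. Since $H^1(U,\cO_U)=0$, we get $\widehat H^1(S)=0$. By the claim, $\widehat H^0(S)=0$ too, so $1=Ts$ for some $s\in S$.

Suppose that $V$ is connected. Then $S$ is local. Its residue field is purely inseparable over $k$, so $\theta$ acts trivially on it. There we obtain $1=p\bar s=0$, which is absurd. Thus $V$ is disconnected. As $U$ is connected and $C$ has prime order, the torsor is trivial.
\end{proof}

The remaining two lemmata supply the pieces of our construction.

\begin{lem}\label{envelope}
Let $k$ be an infinite field, let $m\ge2$, and let $B$ be a finitely generated $k$-algebra with $\dim B<m$. There is a surjection $A\to B$, where $A$ is a finitely generated Cohen--Macaulay domain of dimension $m$ over $k$. If $B$ is standard graded, then $A$ can be chosen standard graded and the surjection homogeneous.
\end{lem}

\begin{proof}
By Noether normalization there is a finite map $k[y]=k[y_1,\dots,y_{m-1}]\to B$, not necessarily injective. Let $x_1,\dots,x_n$ generate $B$, and choose monic polynomials $P_i\in k[y][x_i]$ that vanish in $B$. In the graded case take the $x_i$ and $y_i$ of degree one and the $P_i$ homogeneous. After multiplying $P_i$ by a power of $x_i$, we may assume that the degrees $d_i=\deg_{x_i}P_i$ are distinct primes. With $z$ a new variable, of degree one in the graded case, put
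\[A=k[y,z,x_1,\dots,x_n]/(P_i-zy_1^{d_i-1}\colon 1\le i\le n).\]
Sending $z$ to $0$ gives a surjection $A\to B$. The ring $A$ is finite and free over $k[y,z]$. So it is Cohen--Macaulay of dimension $m$ and embeds in $A\otimes_{k[y,z]}k(y,z)$.

The polynomial $P_i-zy_1^{d_i-1}$ has degree one in $z$ and coprime coefficients, so it is irreducible. By Gauss's lemma it defines a field extension of $k(y,z)$ of degree $d_i$. The ring $A\otimes_{k[y,z]}k(y,z)$ is the tensor product of these extensions. It is a field because their degrees are pairwise coprime. Hence $A$ is a domain.
\end{proof}

\begin{lem}\label{skeleton}
Let $\Theta$ be a simplicial complex and let $W$ be a set of $m\geq0$ new vertices. Put
\[\Sigma=\{\tau\cup\omega\colon\tau\in\Theta,\ \omega\subseteq W,\ |\tau\cup\omega|\le m\}.\]
Then $k[\Sigma]$ is Cohen--Macaulay of dimension $m$.
\end{lem}

\begin{proof}
The complex $\Sigma$ is the $(m-1)$-skeleton of the join $\Theta*2^W$, and it is pure of dimension $m-1$. A face $\tau$ with $|\tau|<m$ misses a vertex of $W$, so its link in the join is a cone. Thus $\lk_\Sigma\tau$ is the $(m-1-|\tau|)$-skeleton of a cone, and has no reduced homology below that dimension. Now apply Reisner's criterion \cite[Corollary 5.3.9]{BH98}.
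\end{proof}

\section{Depth and higher nerves}\label{necessity}

In this section $K_\bullet=N_\bullet(R)$.

\begin{prop}\label{nec12}
Let $R$ be a local ring with $\depth R\ge t\geq 1$. Then $G|_{F(x)}$ is connected for every $x\in X$, and \cI t and \cII t hold.
\end{prop}

\begin{proof}
Condition \cI t follows from Theorem \ref{ischebeck}. The rest is trivial for $t=1$, so let $t\ge2$. Let $Z$ be the union of the sets $X_a\cap X_b$, where $a\neq b$ and $ab$ is not an edge of $G$. Then $\dim Z\le t-2$, so $Z$ is empty or is defined by an ideal of grade at least $2$. Grade does not drop under localization, so $\Spec R_x\setminus Z$ is connected by Theorem \ref{hartshorne}.

This space is covered by its intersections with the closed sets $X_a$, $a\in F(x)$. Each of these contains $\p_a$, because $\dim X_a\ge t$. Two of them can meet only if they correspond to an edge of $G$. Hence $G|_{F(x)}$ is connected.

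Let $F$ be a facet of $K_j$ with $j\le t-2$. Choose $x\in X_F$ with $\dim R/x\ge j$. Then $F\subseteq F(x)\in K_j$, so $F=F(x)$. This proves \cII t.
\end{proof}

\begin{theorem}\label{nec3}
Let $R$ be a complete local ring, or a standard graded algebra, whose residue field $k$ is separably closed or of characteristic zero. If $\depth R\ge t\geq 1$, then \cIII t holds.
\end{theorem}

\begin{proof}
By Lemma \ref{graded} we may assume that $R$ is complete. We may also assume $t\ge3$. We verify Lemma \ref{reform}(3). Let $c$ be a $\Lambda$-valued $1$-cochain on $G$. Suppose that for every nonempty $F\in K_{t-2}$ there is a function $\phi_F\colon F\to\Lambda$ with
\[\phi_F(b)-\phi_F(a)=c(a,b)\qquad\text{for all edges $ab$ of }G|_F.\]
For such $F$ let $O_F=\{x\in X\colon F(x)\subseteq F\}$, which is open. The complement of the union of the $O_F$ is $Z=\bigcup_{F\notin K_{t-2}}X_F$, and $\dim Z\le t-3$.

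Let $x\in O_F\cap O_{F'}$. By Proposition \ref{nec12} the graph $G|_{F(x)}$ is connected, so $\phi_F-\phi_{F'}$ is constant on $F(x)$. Call its value $g_{FF'}(x)$. The function $g_{FF'}$ is constant on the neighborhood $O_{F(x)}$ of $x$. So the $g_{FF'}$ form a \v{C}ech cocycle on $X\setminus Z$ with values in the constant sheaf $\Lambda$.

By prime avoidance, choose a regular sequence $z_1,\dots,z_{t-3}\in\m$ with $Z\cap V(z_1,\dots,z_{t-3})\subseteq\{\m\}$. The ring $R/(z_1,\dots,z_{t-3})$ is complete of depth at least $3$, and its punctured spectrum $U$ is disjoint from $Z$. By Lemma \ref{charzero} or Lemma \ref{charp}, there are locally constant functions $h_F\colon O_F\cap U\to\Lambda$ with $g_{FF'}=h_F-h_{F'}$ on $O_F\cap O_{F'}\cap U$.

For $x\in U\cap X_a$, choose $F$ with $x\in O_F$ and put
\[\lambda_a(x):=\phi_F(a)-h_F(x).\]
This does not depend on $F$, and it is locally constant in $x$. Since $\dim R/\p_a\ge t$, Theorem \ref{grothendieck} shows that $U\cap X_a$ is nonempty and connected. Hence $\lambda_a$ is a constant.

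If $ab$ is an edge of $G$, then $\dim(X_a\cap X_b)\ge t-1$, so $X_a\cap X_b$ contains a point $x$ of $U$. Evaluating at $x$ gives $\lambda_b-\lambda_a=\phi_F(b)-\phi_F(a)=c(a,b)$. Thus $c$ is a coboundary.
\end{proof}

\section{Realizing a nerve sequence}\label{sufficiency}

\begin{theorem}\label{suff}
Let $k$ be an infinite field, and let $K_\bullet$ be a nerve sequence satisfying \cI t and \cII t.
\begin{enumerate}
\item There is a reduced local ring $R$, essentially of finite type over $k$ and with residue field $k$, such that $N_\bullet(R)=K_\bullet$ and $\depth R\ge t$.
\item If \cIII t also holds, there is a reduced standard graded $k$-algebra $R$ with $N_\bullet(R)=K_\bullet$ and $\depth R\ge t$. Its completion has the same higher nerves and depth.
\end{enumerate}
\end{theorem}

If $r=1$, a polynomial ring will do. For the rest of the section we assume that $r\ge2$ and that \cI t and \cII t hold. We will glue Cohen--Macaulay domains along Stanley--Reisner rings, following an acyclic complex of dimension at most two.

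\begin{defn}
A \emph{pattern} consists of the following data:
\begin{itemize}
\item a finite cell complex $Y$, acyclic over $k$, obtained from a graph by attaching $2$-cells along cycles;
\item a surjection $\gamma$ from the vertices of $Y$ to $[r]$ that takes edges of $Y$ to edges of $G$;
\item a finite family of subcomplexes $g$ of $Y$, called \emph{blocks}, each with a \emph{weight} $n_g\ge0$.
\end{itemize}
For a subcomplex $Y'$, write $\gamma(Y')$ for the image of its vertex set. We require the following.
\begin{enumerate}
\item[(P1)] The closure of each $2$-cell occurs once as a block, with weight $\max(t-2,0)$. The other blocks are trees with at least one edge; these may be repeated.
\item[(P2)] Every block satisfies $\gamma(g)\in K_{n_g}$.
\item[(P3)] If $j\ge1$ and $F$ is a facet of $K_j$ with $|F|\ge2$, then some block of weight $j$ has $\gamma(g)=F$.
\end{enumerate}
\end{defn}

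\begin{lem}\label{pattern}
A pattern exists. If \cIII t holds, there is a pattern with $\gamma$ bijective.
\end{lem}

\begin{proof}
Let $j$ and $F$ be as in (P3). The graph $G|_F$ is complete if $j\ge t-1$, and is connected by \cII t otherwise. Choose a spanning tree $T_{j,F}$ of it.

For the first statement, lift each $T_{j,F}$ to the universal cover of the connected graph $G$. These lifts are the blocks, with weights $j$. Let $Y$ be a finite subtree of the universal cover that contains them and contains a vertex over each $a\in[r]$. Let $\gamma$ be the projection.

Now assume \cIII t. By Lemma \ref{reform}, $H_1(G;k)$ has a basis of small cycles. Attach a $2$-cell to $G$ along each member of this basis. The resulting complex $Y$ is acyclic over $k$. Take $\gamma$ to be the identity. The blocks are the closed $2$-cells and the trees $T_{j,F}$, with weights $\max(t-2,0)$ and $j$ respectively.
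\end{proof}

Fix a pattern. For an edge $e$ of $Y$ put $m_e=\delta(\gamma(e))\ge t-1$. By (P2), $n_g\le m_e$ whenever $e$ lies in the block $g$. Choose pairwise disjoint sets $V_g$ and $W_e$, one for each block and one for each edge, with $|V_g|=n_g$ and $|W_e|=m_e$. We attach a simplicial complex $\Sigma_y$ to every cell $y$ of $Y$.
\begin{itemize}
\item For a $2$-cell $f$ with closure $g$, let $\Sigma_f=2^{V_g}$.
\item For an edge $e$, let $\Sigma_e$ be the complex of Lemma \ref{skeleton} for $W=W_e$ and $\Theta=\{\varnothing\}\cup\bigcup_{g\supseteq e}2^{V_g}$.
\item For a vertex $v$, let $\Sigma_v=\bigcup_{e\ni v}\Sigma_e$.
\end{itemize}
If $y'$ lies in the closure of $y$, then $\Sigma_y\subseteq\Sigma_{y'}$. Put $\Sigma=\bigcup_v\Sigma_v$. For $\tau\in\Sigma$, let $Y_\tau$ be the subcomplex of $Y$ consisting of the cells $y$ with $\tau\in\Sigma_y$.

\begin{lem}\label{complex}
\begin{enumerate}
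\item For every nonempty $F\subseteq[r]$ with $|F|\geq 2$,
\[\max\{|\tau|\colon\tau\in\Sigma,\ F\subseteq\gamma(Y_\tau)\}=\delta(F).\]
\item The natural surjections, with the signs of the cellular coboundary of $Y$, give an exact sequence
\[0\to k[\Sigma]\to\bigoplus_vk[\Sigma_v]\to\bigoplus_ek[\Sigma_e]\to\bigoplus_fk[\Sigma_f]\to0.\]
\end{enumerate}
\end{lem}

\begin{proof}
There are three kinds of faces $\tau\in\Sigma$. If $\tau=\varnothing$, then $Y_\tau=Y$. If $\tau$ meets $W_e$, then $Y_\tau$ is the closed edge $e$ and $|\tau|\le m_e$. Otherwise $\tau$ is a nonempty subset of some $V_g$; then $Y_\tau=g$ and $|\tau|\le n_g$. In each case $Y_\tau$ is acyclic and $\gamma(Y_\tau)\in K_{|\tau|}$.

The last fact shows that the maximum in (1) is at most $\delta(F)$. If $\delta(F)=0$, this value is attained by $\tau=\varnothing$. If $\delta(F)=j\ge1$, then $F$ lies in a facet of $K_j$. By (P3) there is a block $g$ of weight $j$ with $F\subseteq\gamma(g)$, and we take $\tau=V_g$.

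The sequence in (2) is finely graded. In the degree of a monomial with support $\tau\in\Sigma$, it is the augmented cellular cochain complex of $Y_\tau$, which is exact. In all other degrees it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Take a pattern from Lemma \ref{pattern}, with $\gamma$ bijective whenever \cIII t holds. In particular $\gamma$ is bijective if $t\le2$. For $a\in[r]$ put
\[B_a=\prod_{\gamma(v)=a}k[\Sigma_v].\]
If $a\in\gamma(e)$, then $m_e<\delta(a)$. Hence $\dim B_a<\delta(a)$. By Lemma \ref{envelope} there is a surjection $A_a\to B_a$ from a finitely generated Cohen--Macaulay domain of dimension $\delta(a)$, which we take to be graded if $\gamma$ is bijective. (If $\delta(a)=1$, then $t=1$ and $B_a=k$, and we take $A_a=k[z]$.) Let $J_a$ be its kernel, and put $A=\prod_aA_a$ and $J=\prod_aJ_a$. Define
\[R:=\text{the preimage in $A$ of the subring }k[\Sigma]\subseteq\prod_vk[\Sigma_v]=A/J.\]
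Then $R$ is reduced, $J\subseteq R$ and $R/J=k[\Sigma]$. Since $A/J$ is finite over $R/J$, the ring $A$ is finite over $R$. By the Artin--Tate lemma, $R$ is a finitely generated $k$-algebra. Let $\m\subset R$ be the preimage of the irrelevant ideal of $k[\Sigma]$, so that $R/\m=k$.

We first bound the depth. Lemma \ref{complex}(2) gives an exact sequence of finite $R$-modules
\[0\to R\to\bigoplus_aA_a\to\bigoplus_ek[\Sigma_e]\to\bigoplus_fk[\Sigma_f]\to0.\]
The ideal $\m A_a$ is proper and of finite colength, so $H^i_\m(A_a)=0$ for $i<\delta(a)$, and $\delta(a)\ge t$. By Lemma \ref{skeleton}, $k[\Sigma_e]$ has depth $m_e\ge t-1$. Each $k[\Sigma_f]$ is a polynomial ring in at least $t-2$ variables. Therefore $H^i_\m(R)=0$ for $i<t$, that is, $\depth R_\m\ge t$.

Next we compute the higher nerves. Let $\p_a$ be the kernel of $R\to A_a$. These are prime ideals with intersection zero. The map $\Spec A_a\to V(\p_a)$ is finite and surjective, so $R/\p_a$ is an affine domain of dimension $\delta(a)$. The preimage of $V(J)$ under this map is $\Spec B_a$. Hence
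\[V(\p_a)\cap V(J)=\bigcup_{\gamma(v)=a}\Spec k[\Sigma_v]\ \subseteq\ \Spec k[\Sigma].\]
In particular $\p_a\subseteq\m$, and $\dim R_\m/\p_aR_\m=\delta(a)$.

Let $|F|\ge2$. Since $J_b\subseteq\p_a$ for $b\ne a$, we have $J\subseteq\p_F$. So $V(\p_F)$ is the intersection, over $a\in F$, of the sets just displayed. This is the union of the coordinate subspaces indexed by the faces $\tau\in\Sigma$ with $F\subseteq\gamma(Y_\tau)$. By Lemma \ref{complex}(1), its dimension at $\m$ is $\delta(F)$. As $\delta(\{a,b\})<\delta(a)$, the $\p_a$ are pairwise incomparable, so they are exactly the minimal primes. Thus $N_\bullet(R_\m)=K_\bullet$, which proves (1).

If $\gamma$ is bijective, then $R$ is a graded subring of $A$ with $R_0=k$ and irrelevant ideal $\m$. Now (2) follows from Lemma \ref{graded}.
\end{proof}

Together with Section \ref{necessity}, this proves parts (1) and (2) of Theorem \ref{main}.

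\section{Cohen--Macaulay intersections}\label{equality}

The intersections of components in the rings just constructed are usually reducible. When they are well behaved, the formula of \cite{DD19} survives unchanged. The hypotheses below hold for Stanley--Reisner rings, and also for toric face rings with Cohen--Macaulay monoid algebras, localized at the irrelevant ideal. Decompositions of local cohomology under such hypotheses are due to Brun, Bruns and R\"omer \cite{BBR07} and to \`Alvarez Montaner, Boix and Zarzuela \cite{ABZ20}.

\begin{theorem}\label{exact}
Let $(R,\m,k)$ be a reduced local ring containing a field. Suppose that $\p_1,\dots,\p_r$ generate a distributive lattice of ideals and that every $R/\p_F$ is a Cohen--Macaulay domain. Then
\[\depth R=\inf\{i+j\colon\ho_i(N_j(R);k)\ne0\}.\]
\end{theorem}

\begin{proof}
Write $N_j=N_j(R)$. We may take coefficients in $\Lambda\subseteq R$. Put
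\[\mu=\inf\{i+j\colon H_i(N_j,N_{j+1})\ne0\},\]
which is finite because $H_0(N_0)\neq0$. Consider the exact sequence
\[\ho_i(N_j)\to H_i(N_j,N_{j+1})\to\ho_{i-1}(N_{j+1})\to\ho_{i-1}(N_j).\]
Its first three terms show that $\mu$ is at least the infimum in the statement. Its last three terms show, by induction on $j$ starting from the simplex $N_0$, that $\ho_i(N_j)=0$ for $i+j<\mu$. So it suffices to prove that $\depth R=\mu$.

The Mayer--Vietoris complex
\[0\to R\to\bigoplus_{|F|=1}R/\p_F\to\bigoplus_{|F|=2}R/\p_F\to\cdots\]
is exact. This follows by induction on the number of ideals from the case of two ideals, using $\bigcap_{a<r}(\p_a+\p_r)=(\bigcap_{a<r}\p_a)+\p_r$ and its analogues in the lattice. We obtain a spectral sequence
\[E_1^{i,j}=\bigoplus_{|F|=i+1}H^j_\m(R/\p_F)\ \Longrightarrow\ H^{i+j}_\m(R).\]
Only the sets $F$ with $\delta(F)=j$ contribute to row $j$. If $F\subseteq F'$ are two such sets, then the primes $\p_F$ and $\p_{F'}$ coincide. Hence the cochain complex of the pair $(N_j,N_{j+1})$ is a direct sum $\bigoplus_\q C_\q$, where $C_\q$ is spanned by the sets $F$ with $\p_F=\q$. Moreover
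\[E_2^{i,j}=\bigoplus_{\dim R/\q=j}H^i(C_\q)\otimes_\Lambda H^j_\m(R/\q).\]
So $E_2^{i,j}=0$ for $i+j<\mu$, and $\depth R\ge\mu$.

Choose $i,j,\q$ with $i+j=\mu$, $\dim R/\q=j$ and $H^i(C_\q)\ne0$. All differentials into $E_s^{i,j}$ vanish for $s\geq2$. The differentials out of it land in rows below $j$, and these rows are annihilated by $I=\bigcap_{\delta(F)<j}\p_F$. Suppose that $E_\infty^{i,j}=0$. Then a power of $I$ annihilates $E_2^{i,j}$, and hence annihilates $H^j_\m(R/\q)$.

Since $R/\q$ is Cohen--Macaulay, $H^j_\m(R/\q)$ is the directed union of the quotients of $R/\q$ by the powers of a system of parameters. Its annihilator is therefore $\q$. So $I\subseteq\q$, which is impossible because $\dim V(I)<j$. Thus $H^\mu_\m(R)\ne0$.
\end{proof}

\section{The questions of Katzman, Lyubeznik and Zhang}\label{applications}

Our first corollary extends the theorem of \cite{KLZ16} to all higher nerves and all characteristics. In residue characteristic zero it needs no assumption on the residue field.

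\begin{cor}\label{low}
Let $R$ be as in Theorem \ref{nec3}. Then $\ho_i(N_j(R);k)=0$ whenever $i\le1$ and $i+j<\depth R$.
\end{cor}

\begin{proof}
Put $t=\depth R$. Since $N_0(R)$ is a simplex, we may assume $j\geq1$. The case $i=-1$ follows from \cI t. If $j\le t-1$, then $N_j(R)$ contains the connected graph $G$ on $[r]$, which settles $i=0$.

Let $j\le t-2$. An edge of $N_j(R)$ lies in a facet $F$. By \cII t, it is homologous within the simplex $F$ to a path in $G|_F$. So $H_1(G)\to H_1(N_j(R))$ is surjective. By Theorem \ref{nec3} and Lemma \ref{reform}, $H_1(G)$ is spanned by small cycles, and each of these bounds in $N_{t-2}(R)\subseteq N_j(R)$.
\end{proof}

No further vanishing holds, even for Cohen--Macaulay rings.

\begin{cor}\label{every}
Let $k$ be an infinite field and let $d\ge2$. Let $K$ be a simplicial complex with vertex set $[r]$ and $\ho_0(K;k)=\ho_1(K;k)=0$. There is a reduced standard graded Cohen--Macaulay $k$-algebra $R$ of dimension $d$ with
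\[N_1(R)=\dots=N_{d-1}(R)=K.\]
\end{cor}

\begin{proof}
Let $K_j=K$ for $1\le j\le d-1$, let $K_d$ consist of the $r$ vertices, and let $K_{d+1}=\{\varnothing\}$. This is a nerve sequence, and \cI d is clear. Condition \cII d holds because $K$ and its facets are connected. Condition \cIII d holds because $H_1(K_{d-1})=0$. By Theorem \ref{suff}(2) we obtain a ring of depth at least $d$, and its dimension is $d$.
\end{proof}

Take $K$ to be an $i$-sphere with $i\ge2$. For every $d\geq2$ we get a Cohen--Macaulay ring of dimension $d$ with $\ho_i(N_j(R);k)\ne0$ for all $1\le j\le d-1$. So large depth does not force the vanishing of $\ho_i(N_1(R);k)$ for any $i\ge2$.

Finally, neither hypothesis of Theorem \ref{nec3} can be dropped.

\begin{example}
Let $K_1=K_2$ be the boundary of a triangle, let $K_3$ consist of its three vertices, and let $K_4=\{\varnothing\}$. Conditions \cI3 and \cII3 hold. By Theorem \ref{suff}(1), over any algebraically closed field $k$ there is a three-dimensional Cohen--Macaulay local ring $R$, essentially of finite type and with residue field $k$, such that $\ho_1(N_1(R);k)\ne0$. Thus completeness is needed.
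\end{example}

\begin{example}\label{twist}
Let $\Delta$ be a triangulation of the real projective plane, and let $\widetilde\Delta$ be the triangulated sphere that covers it. Let $\mathbb Z/2$ act on $\FF_4[\widetilde\Delta]$ by the deck transformation on the variables and by Frobenius on the coefficients. Let $R$ be the ring of invariants. By Galois descent, $R\otimes_{\FF_2}\FF_4=\FF_4[\widetilde\Delta]$. So $R$ is a standard graded Cohen--Macaulay $\FF_2$-algebra of dimension $3$.

Its irreducible components correspond to the facets of $\Delta$. After extension of scalars, each becomes the union of the two coordinate subspaces indexed by the lifts of that facet. Hence $N_1(R)$ is the nerve of the facets of $\Delta$, which is homotopy equivalent to $\Delta$. Therefore
\[\ho_1(N_1(\widehat R);\FF_2)=\ho_1(N_1(R);\FF_2)\ne0.\]
Thus the hypothesis on the residue field is needed in positive characteristic.
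\end{example}

\end{document}
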